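\documentclass{article}
\usepackage{amsmath, amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof that uniform bounded-degree\\ network formation games have stable wirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform $(n,k)$ Bounded Degree Network Formation (BDNF) game, each of $n$ nodes chooses up to $k$ outgoing links so as to minimize the sum of its distances to the other nodes. The main theorem of Laoutaris, Rajaraman, Sundaram and Teng states that this game has a pure Nash equilibrium for all $n$ and $k$. We give a short, self-contained proof. The nodes are shared almost equally among $k^2$ heaps, and one inequality bounds the benefit of every possible rewiring. The proof also repairs a step of the original argument that fails for $n=8$ and $k=2$. The average distance in our equilibrium is at most twice the optimum, and exceeds the optimum by at most $2$.
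\end{abstract}

\section{Introduction}

A node of a peer-to-peer or overlay network can maintain only a few connections, and it would like them to bring the rest of the network close. The BDNF game~\cite{LRST} models this situation. A wiring is \emph{stable} when no node gains by redirecting its own links. If nodes may value destinations unequally, there need not be a stable wiring. The central result of~\cite{LRST}, Theorem~2 there, is that one always exists in the uniform game, where all destinations count equally.

The natural candidate consists of $k$ trees whose leaves link back to the $k$ roots. It is easily seen to be stable when the trees are complete $k$-ary trees of one height. The difficulty lies in the remaining values of $n$. Some leaves then sit higher than others, and some nodes have both children and spare links.

\subsection{Our Results}
\begin{itemize}
\item We prove that a stable wiring exists for every $n$ and $k$ (Section~\ref{sec:exist}). The main step is to give each possible target a weight, and to bound the benefit of a set of links by the sum of their weights. This handles simultaneous changes to any number of links. The same argument serves all $k\ge2$, with a five-entry table of sizes for $k=2$ and a few extra lines for four small instances.
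\item We show that this wiring keeps the logarithmic diameter and the factor $2$ in total cost obtained in~\cite{LRST}. Its average distance is also within an additive $2$ of the optimum (Section~\ref{sec:prop}).
\end{itemize}

\subsection{Related Work}

The game descends from the network creation game of Fabrikant et al.~\cite{FLMPS}. The existence proof in~\cite{LRST} divides $k=2$ into four cases and adds a separate family with three bridge nodes. It examines rewirings by moving a link down a tree, and treats $k\ge3$ by analogy. We take from that paper the hubs, the bridges and the utopian cost, together with the observation that a node cannot abandon its children.

That proof also asserts, without argument, that a leaf whose cost is one above utopian cannot improve. This can fail. For $(n,k)=(8,2)$ its Case~1 gives the wiring
\[
2\to\{4,5\},\qquad 3\to\{6,7\},\qquad 4\to\{1,8\},\qquad 1,5,6,7,8\to\{2,3\},
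\]
in which node $5$ lowers its cost from $14$ to $13$ by linking to $4$ and $6$. Our treatment of leaves, including the four small instances, supplies this missing step.

The later Forest of Willows graphs of Laoutaris, Poplawski, Rajaraman, Sundaram and Teng~\cite{LPRST} consist of $k$ complete trees with paths hanging from the leaves, and give equilibria with a wide range of costs. As we recall it, their stability proof excludes one kind of target after another, and is written out for those $n$ that allow identical trees. The use of $k$ separate trees and the suggestion to spread surplus nodes evenly come from that work. For $n\le k^2+k$ we use partial line digraphs of the complete digraph, due to Fiol and Llad\'o~\cite{FL}. Ehsani et al.~\cite{E} likewise use diameter two to certify stability in an undirected version of the game. Our proof assumes no result from these papers.

\section{Preliminaries and Problem Definitions}

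\begin{definition}
An $(n,k)$-wiring is a directed graph on $n$ nodes with all out-degrees at most $k$. The cost of a node $v$ is $c(v)=\sum_x d(v,x)$. Here $d(v,x)$ is the directed distance, or a penalty $M\gg n$ if $x$ is unreachable from $v$. A node is stable if it cannot lower its cost by changing its outgoing links, and a wiring is stable if all its nodes are.
\end{definition}

As in~\cite{LRST}, the penalty is so large that a node always prefers to reach everyone; $M\ge n^2$ is enough. An extra link never hurts, so for $n>k$ we need only consider rewirings to exactly $k$ other nodes.

Put $N_j=k+k^2+\dots+k^j$, with $N_0=0$. Suppose that $v$ reaches every node, and let $b_j$ count the other nodes within distance $j$ of $v$. Then
\begin{equation}\label{eq:moore}
c(v)=\sum_{j\ge0}(n-1-b_j),\qquad b_j\le\min\{n-1,N_j\}.
\end{equation}
The inequality is the familiar Moore bound. We call $v$ \emph{utopian} if it is an equality for every $j$. A utopian node is stable. A node whose cost is one above the utopian cost can improve only by becoming utopian.

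\section{Uniform Games}

We first describe a wiring $G$ for $k\ge2$ and $n>k^2+k$. We then prove the existence theorem, and finally bound the distances.

\subsection{Description of the constructed graph}

A \emph{heap} of size $m$ is the tree formed by the first $m$ nodes of the infinite $k$-ary tree in breadth-first order. Call a node \emph{full} if it has $k$ children, a \emph{leaf} if it has none, and a \emph{bridge} otherwise. Only the last non-leaf of a heap can be a bridge. Hence the children of a bridge are leaves, and a binary heap of odd size has no bridge.

\medskip\noindent\textbf{The forest:}
Take $k$ roots, called \emph{hubs}, and give each of them $k$ children. Each child is the root of a heap, called a \emph{branch}. Write $n-k=k^2s+r$ with $0\le r<k^2$, so that $s\ge1$. If $k\ge3$, any $r$ branches have size $s+1$ and the others have size $s$. If $k=2$, the sizes are as follows.
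\[
\begin{array}{l|c|c}
 & \text{under the first hub} & \text{under the second hub}\\ \hline
r=0 & s,\ s & s,\ s\\
r=1,\ s\text{ odd} & s,\ s & s+1,\ s\\
r=1,\ s\text{ even} & s+1,\ s+1 & s,\ s-1\\
r=2 & s+1,\ s & s+1,\ s\\
r=3 & s+1,\ s+1 & s+1,\ s
\end{array}
\]
Let $T_x$ consist of $x$ and its descendants. Let $\ell(x)$ be the level of $x$, with the hubs on level $1$. Let $h\ge2$ be the last complete level, that is, the last with $k^h$ nodes. The size of a complete $k$-ary tree never lies strictly between two branch sizes, because complete binary trees have odd size. So no node lies below level $h+1$, and every leaf is on level $h$ or $h+1$.

\medskip\noindent\textbf{The links:}
Every node links to its children. A node $v$ with $t<k$ children also links to the $k-t$ hubs $a$ with the largest values of $|T_a\setminus T_v|$, breaking ties arbitrarily. In particular, a leaf links to all the hubs, so the resulting wiring $G$ is strongly connected.

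\subsection{Existence of stable graphs}\label{sec:exist}

\begin{theorem}\label{thm:main}
A stable $(n,k)$-wiring exists for all $n\ge2$ and $k\ge1$.
\end{theorem}

\begin{proof}
\textbf{Small parameters.}
If $n\le k+1$, take the complete digraph. If $k=1$, take a directed cycle; a node that rewires can no longer reach its successor.

If $k+1<n\le k^2+k$, split the nodes into nonempty classes $C_0,\dots,C_k$ of size at most $k$. Choose surjections $f_j\colon\{0,\dots,k\}\setminus\{j\}\to C_j$, and link every node of $C_i$ to $f_j(i)$ for all $j\ne i$. Every node lies in $C_i$ or links into it, and so reaches $f_j(i)$ within two steps. Thus all nodes are utopian.

If $(n,k)=(8,2)$, take the links $x_i\to\{y_{i-1},y_{i+1}\}$ and $y_i\to\{x_i,y_{i+1}\}$, with indices modulo $4$. The numbers of nodes at distances $1,2,3$ are $2,4,1$ from $x_i$ and $2,3,2$ from $y_i$. So $x_i$ is utopian and $y_i$ pays one more. To become utopian, $y_i$ needs two nodes whose closed out-neighborhoods are disjoint and avoid $y_i$. This is impossible, as each such neighborhood contains two of the four $y$'s.

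\medskip
In all other cases we show that $G$ is stable. The only link into a non-hub comes from its parent, so an improving node keeps its children. Hence full nodes are stable. Let $v$ have $t<k$ children, and let it direct its other links to a set $S$ of $k-t$ nodes outside $T_v$. In the new wiring,
\begin{equation}\label{eq:key}
d(v,x)\ \ge\ \ell(x)+1-\sum_{y\in S:\ x\in T_y}\ell(y)
\qquad\text{for all }x\notin T_v.
\end{equation}
Indeed, the last non-forest link on a shortest path from $v$ to $x$ ends at some $y$ with $x\in T_y$. If it is the first link of the path, then $y\in S$ and the length is $1+\ell(x)-\ell(y)$. Otherwise $y$ is a hub and the length is at least $2+\ell(x)-1$.

\medskip\noindent\textbf{Bridges.}
Let $v$ be a bridge, and give each node $y$ the weight
\[
w(y)=\ell(y)\,|T_y\setminus T_v|.
\]
Summing (\ref{eq:key}) gives $c(v)\ge C-\sum_{y\in S}w(y)$, where $C=t+\sum_{x\notin T_v}(\ell(x)+1)$ does not depend on $S$. Equality holds when $S$ consists of hubs, since $v$ reaches every hub in two steps through a child. In $G$, the set $S$ consists of the $k-t\le k-1$ heaviest hubs. So it suffices to prove that $w(y)\le w(a)=|T_a|$ for every non-hub $y$ and each of the $k-1$ hubs $a$ with $v\notin T_a$.

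The product $\ell(y)|T_y|$ strictly decreases down a branch. To see this, let $y$ be a child of a non-hub $x$, and let $T_y$ have $p\ge0$ nodes on levels at most $h$. Then $|T_y|\le kp+1$. As these levels are complete,
\[
|T_x|-|T_y|\ \ge\ 1+(k-1)p\ >\ |T_y|/2.
\]
Thus $|T_x|>\frac32|T_y|$, whereas $\ell(y)\le\frac32\ell(x)$.

Consequently every $y$ in a branch $B$ has $w(y)\le2|B|$, and $w(y)\le2|B|-1$ if $v\in B$. If $k\ge3$, then $|T_a|\ge3s+1\ge2(s+1)\ge2|B|$. If $k=2$ and $r\ne1$, the table again gives $|T_a|\ge2|B|$. If $k=2$ and $r=1$, let $q$ be the size of the first branch. Only the third branch has even size, so it contains $v$, and $|T_a|=2q+1$. The third branch has size at most $q+1$ and the others at most $q$, so $w(y)\le2q+1$. Hence bridges are stable.

\medskip\noindent\textbf{Leaves.}
In $G$, a leaf $v$ is at distance $\ell(x)$ from each $x\ne v$. It is therefore utopian, unless it lies on level $h$ and level $h+1$ is nonempty, in which case it pays one more. Suppose that $S$ makes such a leaf utopian. Since $N_h\le n-1\le N_{h+1}$, in the new wiring
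\begin{enumerate}
\item[(a)] every node is within distance $h+1$ of $v$, and
\item[(b)] the $1+N_h$ walks of length at most $h$ from $v$ end at distinct nodes.
\end{enumerate}
Let $S$ contain $m\ge1$ non-hubs. It omits $m$ hubs, which carry $km>m$ branches, so it misses some branch $B$ together with its hub. By (\ref{eq:key}) and (a), $B$ has no node on level $h+1$. Comparing sizes, every branch has at most one node on that level, or at most two if $k=2$.

Suppose first that $(k,h)\ne(2,2)$. Then at least two of the $k^{h-1}$ links of $G$ leaving level $h$ of any branch go to hubs. So every non-hub $y$ has two walks of length at most $h-1$ in $G$ that end at hubs. If $\ell(y)=2$, descend to those two links. If $\ell(y)\ge3$, descend to a leaf and use two of its links. For $y\in S$ these walks avoid $v$, by (b), so they survive the rewiring. Counting also the hubs in $S$, we get $2m+(k-m)>k$ walks of length at most $h$ from $v$ to the $k$ hubs. This contradicts (b).

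If $k=h=2$, then $|B|=1$. As $n\ne8$, the table leaves $n=7,9,11$, with branch sizes $j,j,2,1$ for $j=1,2,3$. Every non-hub is a child of the first hub or links to it, so (b) excludes that hub from $S$. If $j\ge2$, then (\ref{eq:key}) and (a) force the two-element set $S$ to meet the first branch, the second branch and the second tree, which is impossible. If $j=1$, all non-hubs link to the first hub, so by (b) $S$ consists of one non-hub and the second hub. But every non-hub is a child of the second hub or links to it, again contradicting (b). Hence leaves are stable.
\end{proof}

\subsection{Properties of the constructed graphs}\label{sec:prop}

\begin{corollary}
For $k\ge2$, the wiring constructed in Theorem~\ref{thm:main} has diameter at most $2\log_k n+1$. Its average distance is at most $\min\{2D,D+2\}$, where $D$ is the least average distance of any $(n,k)$-wiring.
\end{corollary}

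\begin{proof}
For the small parameters, both claims follow from the distances found above. In $G$, a node $v$ can descend to a leaf and continue through a hub, so
\[
d(v,x)\le h+1-\ell(v)+\ell(x).
\]
Thus the diameter is at most $2h+1\le2\log_k n+1$, and the average over ordered pairs of distinct nodes is at most $h+1$. For $1\le j<h$ we have $n-1\ge N_h-1\ge k^{h-j}N_j$, so (\ref{eq:moore}) gives
\[
D\ \ge\ 1+\sum_{j=1}^{h-1}\bigl(1-k^{j-h}\bigr)\ \ge\ \max\Bigl\{\frac{h+1}{2},\,h-1\Bigr\}.\qedhere
\]
\end{proof}

The introduction of~\cite{LRST} quotes the distance bound $2\log_k n-1$. That additive constant cannot hold for all parameters: for $(n,k)=(5,3)$ the bound is less than $2$, yet no node can link to all four others.

\section{Open Problems}

Our argument concerns one equilibrium, and it does not address the following two questions from~\cite{LRST}.
\begin{itemize}
\item[Q1] Can every wiring be turned into a stable one by a suitable sequence of best responses?
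\item[Q2] In $G$, only the $k$ hubs have more than one incoming link. For fixed $k\ge2$ and large $n$, does every stable wiring have at most $k$ such nodes?
\end{itemize}

\end{document}
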